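\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fmaj}{fmaj}
\newcommand{\SM}{{\mathfrak S}_M}
\newcommand{\BM}{{\mathfrak B}_M}
\newcommand{\DM}{{\mathfrak D}_M}
\newcommand{\HH}{\mathcal H}
\newcommand{\St}{\mathcal S}

\begin{document}

\begin{center}
{\large \bf The Real-rootedness of Multiset Eulerian Polynomials of Type $D$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The Eulerian polynomial of type $D$ is known to interlace the affine Eulerian polynomial of type $B$. We extend this theorem to signed permutations of an arbitrary multiset, weighted by a flag major index with any parameter $q>0$. The interlacing is strict when the multiset has at least three elements. This gives a type $D$ analogue of Simion's theorem. For $q=1$, we also prove the corresponding result in affine type $D$ for all but finitely many multisets, and we show that exceptions occur. Finally, we show that Simion's theorem fails for infinitely many of the remaining parabolic quotients of type $D$.

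\noindent \emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 05A30, 20F55, 93D05.

\noindent \emph{Keywords:} Eulerian polynomials, signed multipermutations, flag major index, Hermite--Biehler theorem, Hurwitz stability.

\section{Introduction}

The Eulerian polynomial of a finite Coxeter group counts its elements by descents. We write $A_n(x)$, $B_n(x)$ and $D_n(x)$ for these polynomials in the classical types. Counting by affine descents gives the affine Eulerian polynomials, among them $\widetilde B_n(x)$ and $\widetilde D_n(x)$. The real-rootedness of the first family was conjectured by Brenti \cite{Brenti}, and that of the second by Dilks, Petersen and Stembridge \cite{DPS}.

Let $f$ and $g$ be real-rooted polynomials with positive leading coefficients, with zeros $u_1\ge u_2\ge\cdots$ and $v_1\ge v_2\ge\cdots$ respectively. We write $g\preceq f$ if $\deg f-\deg g\in\{0,1\}$ and
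$$u_1\ge v_1\ge u_2\ge v_2\ge\cdots,$$
and $g\prec f$ if all these inequalities are strict. Our starting point is the following theorem of Savage and Visontai \cite{SV}.

\begin{thm}\label{thm:old}
The polynomials $D_n(x)$ and $\widetilde B_n(x)$ are real-rooted, and $D_n(x)\preceq\widetilde B_n(x)$.
\end{thm}

Yang and Zhang \cite{YZ} deduced this theorem, and Hyatt's interlacing theorem for half Eulerian polynomials \cite{Hyatt}, from the weak Hurwitz stability of $(1+x)A_{n-1}(x)+kxA_{n-2}(x)$ for $k\ge -n$. In \cite{YZmutual} they proved the real-rootedness of $\widetilde D_n(x)$, and of a $q$-analogue of $D_n(x)$ which records negative entries. Recently, Ma \cite{MaSharp} found the exact range of $k$, as conjectured in \cite{YZ}. In \cite{MaHalf}, adding details to an argument of his from 2012, he showed that the zeros of $D_n(x)$ are simple and located them among the zeros in types $A$ and $B$.

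These results concern words without repeated letters. In type $A$, Simion \cite{Simion} proved that real-rootedness persists for the permutations of any multiset. Lin \cite{Lin} obtained the analogue in type $B$, and Deligeorgaki, Han and Solus \cite{DHS} studied colored multisets. In another direction, Savage and Visontai \cite{SV} showed that $A_n(x)$ and $B_n(x)$ remain real-rooted when weighted by the major index and the flag major index, respectively. To our knowledge, neither extension was known in type $D$. We shall prove both at once.

Let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. For a word $a=(a_1,\dots,a_n)$ of integers, let $\Des a=\{i:a_i>a_{i+1}\}$, and let $\des a$ and $\maj a$ be the size and the sum of this set. Put
$$\des_D a=\chi(a_1+a_2<0)+\des a,\qquad \fmaj a=2\maj a+\#\{i:a_i<0\}.$$
The second statistic is the flag major index, see \cite{ABR}. Let $M=\{1^{m_1},\dots,r^{m_r}\}$ be a multiset of size $n$, with all $m_j\ge1$, and let $\SM$ be the set of its permutations. Let $\BM$ be the set of words obtained from $\SM$ by attaching signs to the letters, and let $\DM$ be the subset of words with an even number of negative letters. For $n\ge2$ define
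\begin{align*}
D_M(x,q)&=\sum_{a\in\DM}x^{\des_D a}\,q^{\fmaj(a_2,\dots,a_n)},\\
\widetilde B_M(x,q)&=\sum_{a\in\BM}x^{\des_D a+\chi(a_n>0)}\,q^{\fmaj(a_2,\dots,a_n,0)}.
\end{align*}
Let $D_M^+(x,q)$ and $D_M^-(x,q)$ be the parts of the first sum with $a_n>0$ and $a_n<0$. We omit $q$ when it equals $1$. For $M=[n]=\{1,\dots,n\}$ we have $D_M(x)=D_n(x)$ and $\widetilde B_M(x)=\widetilde B_n(x)$. In the latter case, the map $a\mapsto(-a_n,\dots,-a_1)$ converts our statistic to that of \cite{DPS}.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be any multiset of size $n\ge2$, and let $q>0$. Then $D_M(x,q)$, $\widetilde B_M(x,q)$ and $D^{\pm}_M(x,q)$ are real-rooted in $x$, and
$$D_M(x,q)\preceq\widetilde B_M(x,q),\qquad D^+_M(x,q)\preceq D^-_M(x,q).$$
If $n\ge3$, then both relations are strict, and in particular all zeros are simple.
\end{thm}

The case $M=[n]$, $q=1$ gives Theorem \ref{thm:old} and Hyatt's theorem in type $D$. We then examine two further extensions. The first is to affine type $D$. For $n\ge4$ let
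$$\widetilde D_M(x)=\sum_{a\in\DM}x^{\des_D a+\chi(a_{n-1}+a_n>0)},$$
so that $\widetilde D_{[n]}(x)=\widetilde D_n(x)$.

\begin{thm}\label{thm:affine}
(i) There is an absolute constant $n_0$ such that, for every multiset $M$ of size at least $n_0$, the polynomial $\widetilde D_M(x)$ is real-rooted and $D_M(x)\preceq\widetilde D_M(x)$.

(ii) For $M=\{1,1,2,2\}$ and $M=\{1,1,1,2,2\}$, the polynomial $\widetilde D_M(x)$ has non-real zeros.
\end{thm}

Our proof of (i) uses compactness and gives no value of $n_0$.

The second extension is to parabolic quotients. Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$, let $W^J$ be the set of shortest representatives of the cosets $\sigma W_J$, and put
$$W^J(x)=\sum_{\sigma\in W^J}x^{\#\{s\in S\,:\,\ell(s\sigma)<\ell(\sigma)\}}.$$
Simion's theorem says that $W^J(x)$ is always real-rooted in type $A$. In type $D_n$, let $s_0,\dots,s_{n-1}$ correspond to the simple roots $\alpha_0=e_1+e_2$ and $\alpha_i=e_{i+1}-e_i$. Choose a dominant vector $v$ with stabilizer $W_J$. For $\sigma\in W^J$, we have $\ell(s_i\sigma)<\ell(\sigma)$ exactly when $\langle\sigma v,\alpha_i\rangle<0$. Hence
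\begin{equation}\label{eq:orbit}
W^J(x)=\sum_{a\in Wv}x^{\des_D a}.
\end{equation}
If $s_0\notin J$, we may take $v=(1^{m_1},\dots,r^{m_r})$, and then $W^J(x)=D_M(x)$. Since a diagram automorphism exchanges $s_0$ and $s_1$, Theorem \ref{thm:main} shows that $W^J(x)$ is real-rooted whenever $\{s_0,s_1\}\not\subseteq J$. This hypothesis cannot be dropped, even in large rank.

\begin{thm}\label{thm:counter}
Let $W$ be of type $D_{2m}$ and $J=S\setminus\{s_m\}$. Then $W^J(x)$ has non-real zeros for $m=2$ and for all sufficiently large $m$.
\end{thm}

We follow Yang and Zhang \cite{YZ} in passing from Hurwitz stability to interlacing. In place of their stability preserving operator we use an average over a probability measure, which allows us to treat letters of different multiplicities together.

\section{Stability}

In this section we prove the stability result behind Theorem \ref{thm:main}. Let $\HH=\{z\in\mathbb C:\Re z\ge0\}$. A polynomial is \emph{Hurwitz stable} if it has no zero in $\HH$, and \emph{weakly Hurwitz stable} if it has no zero in the interior of $\HH$. The even and odd parts of a polynomial $F$ are defined by $F(z)=F^E(z^2)+zF^O(z^2)$. We use the Hermite--Biehler theorem in the following form.

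\begin{thm}[{\cite[Theorem 4.1]{Branden}, \cite[p.~197]{RS}}]\label{thm:HB}
Let $F$ have nonnegative coefficients, with $F^EF^O\not\equiv0$. If $F$ is weakly Hurwitz stable, then the zeros of $F^E$ and $F^O$ are real and nonpositive, and $F^O\preceq F^E$. If $F$ is Hurwitz stable, then these zeros are negative and $F^O\prec F^E$.
\end{thm}

The two conclusions imply $F^E\preceq xF^O$ and $F^E\prec xF^O$, respectively.

Let $\St$ be the class of real rational functions $\varphi$ which are finite and positive on $[0,\infty)$ and satisfy $\Im\varphi(z)\le0$ for $\Im z>0$. We recall two standard consequences of the partial fraction expansion. First, if $f$ and $g$ have positive leading coefficients and only negative zeros, then $g\preceq f$ if and only if $g/f\in\St$. Second, $\St$ consists of the nonzero functions
\begin{equation}\label{eq:pf}
\varphi(z)=c_0+\sum_{k\ge1}\frac{c_k}{z+r_k}\qquad(c_k\ge0,\ r_k>0),
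\end{equation}
where the sum is finite. Setting $p=r_k/(1+r_k)$, we may write this as
\begin{equation}\label{eq:measure}
\varphi(z)=\int\frac{d\nu(p)}{p+(1-p)z},
\end{equation}
where $\nu$ is a finitely supported positive measure on $(0,1]$. Its total mass is $\varphi(1)$, and $\nu(\{1\})=\varphi(\infty)$.

Let $A_M(z,q)=\sum_{w\in\SM}z^{\des w}q^{\maj w}$. MacMahon's formula \cite{MacMahon} states that
\begin{equation}\label{eq:mac}
\frac{A_M(z,q)}{\prod_{i=0}^n(1-q^iz)}=\sum_{u\ge0}z^u\prod_{j=1}^r\binom{u+m_j}{m_j}_{\!q}.
\end{equation}
In particular, $A_M$ does not depend on the order of the multiplicities. Let $M-j$ denote $M$ with one copy of $j$ removed. For $q=1$, the next lemma goes back to Simion \cite{Simion}.

\begin{lem}\label{lem:A}
For $q>0$, the polynomial $A_M(z,q)$ has only negative zeros, and $A_{M-j}(qz,q)/A_M(z,q)\in\St$ for every $j\in M$.
\end{lem}

\begin{proof}
Suppose first that $0<q<1$. We show by induction on $n$ that $f(z)=A_M(z,q)$ has only negative zeros and that $f(qz)\preceq f(z)$. This is trivial for $n=0$. For $n\ge1$, fix $j\in M$ and put $m=m_j$, $g(z)=A_{M-j}(z,q)$ and $d=\deg g$. We may reorder the multiplicities so that $j$ is the smallest letter. No descent begins with that letter, so $d\le n-m$. From \eqref{eq:mac} we get
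$$(1-q^m)f(z)=(1-q^nz)g(z)-q^m(1-z)g(qz).$$
By the induction hypothesis $g(qz)/g(z)\in\St$, and so
$$\frac{g(qz)}{g(z)}=q^d+\sum_k\frac{c_k}{z+r_k},\qquad \frac{g(z)}{g(qz)}=q^{-d}-\sum_k\frac{c'_k}{z+r'_k},$$
where $c_k,c_k'\ge0$ and $r_k,r_k'>0$. Hence, for some real constants $C$ and $C'$,
\begin{align*}
(1-q^m)\frac{f(z)}{g(z)}&=(q^{m+d}-q^n)z+C-q^m\sum_k\frac{c_k(1+r_k)}{z+r_k},\\
(1-q^m)\frac{f(z)}{g(qz)}&=(q^m-q^{n-d})z+C'-\sum_k\frac{c'_k(1+q^nr'_k)}{z+r'_k}.
\end{align*}
Since $m+d\le n$, both functions have nonnegative imaginary part for $\Im z>0$. They are positive on $[0,\infty)$, so by the open mapping theorem they have no non-real zeros. Thus $f$ has only negative zeros, and
\begin{equation}\label{eq:two}
g(z)/f(z)\in\St,\qquad g(qz)/f(z)\in\St.
\end{equation}
Let $\gamma_1\le\gamma_2\le\cdots$ and $\beta_1\le\beta_2\le\cdots$ be the absolute values of the zeros of $f$ and $g$. By \eqref{eq:two}, we have $\gamma_k\le\beta_k$ and $\beta_k/q\le\gamma_{k+1}$ for $k<\deg f$. Therefore $\gamma_k\le\gamma_k/q\le\gamma_{k+1}$, which means that $f(qz)\preceq f(z)$. This finishes the induction and proves the lemma for $q<1$.

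The case $q=1$ follows by taking limits. Finally, reversing and complementing words shows that $A_M(z,q)=A_M(q^nz,1/q)$. So for $q>1$ the quotient in the lemma equals $A_{M-j}(q^nz,1/q)/A_M(q^nz,1/q)$, which lies in $\St$ by the first relation in \eqref{eq:two}.
\end{proof}

For $n\ge2$ and $q>0$, put
$$G(z)=A_M(z/q,q),\qquad H(z)=\sum_{j=1}^rA_{M-j}(z,q).$$
Give a word $w\in\SM$ the weight $\prod_{i\in\Des w,\,i\ge2}(q^{i-1}z)$. Let $F_0$ and $F_1$ be the total weights of the words with $w_1\le w_2$ and with $w_1>w_2$. Then $G=F_0+zF_1$, and deleting the first letter shows that $H=F_0+F_1$. We define
\begin{equation}\label{eq:P}
P_M(z,q)=F_0(z)+z^2F_1(z)=(1+z)G(z)-zH(z).
\end{equation}
For $M=[n]$ and $q=1$ we have $H=nA_{n-2}$, and the first assertion below becomes \cite[Theorem 2.3]{YZ}.

\begin{thm}\label{thm:stab}
For $n\ge2$, $q>0$ and $k\ge-1$, the polynomial $(1+z)G(z)+kzH(z)$ is weakly Hurwitz stable. It is Hurwitz stable if $n\ge3$.
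\end{thm}

\begin{proof}
By Lemma \ref{lem:A} we have $H/G\in\St$. Since $H(1)=G(1)$, the corresponding measure $\nu$ in \eqref{eq:measure} is a probability measure. For $z\in\HH\setminus\{0\}$, put
\begin{equation}\label{eq:rho}
\rho(z)=\frac{zH(z)}{(1+z)G(z)}=\int\kappa_p(z)\,d\nu(p),\qquad \kappa_p(z)=\frac1{1+p/z+(1-p)z}.
\end{equation}
As $\Re(1/\kappa_p(z))\ge1$, each $\kappa_p(z)$ lies in the disk $\Delta=\{w:|w-\frac12|\le\frac12\}$. Hence so does $\rho(z)$.

Our polynomial equals $1$ at the origin, and it equals $(1+z)G(z)(1+k\rho(z))$ elsewhere in $\HH$. Suppose that it vanishes at $z_0\in\HH$. Then $k=-1$ and $\rho(z_0)=1$. Since $1$ is an extreme point of $\Delta$, we have $p+(1-p)z_0^2=0$ for every $p$ in the support of $\nu$. Thus $z_0$ is purely imaginary, which proves the first assertion. Moreover, $\nu$ is concentrated at a single point $p<1$. Then $G=(p+(1-p)z)H$, so that $F_0=pH$ and $F_1=(1-p)H$. As $F_0(0)=1$ and $F_1(0)=r-1$, it follows that $r\ge2$ and $F_1=(r-1)F_0$.

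We show that this is impossible for $n\ge3$. Let $\beta(T)$ be the number of words in $\SM$ with descent set $T$. The coefficients of $z$ in $F_0$ and $F_1$ are
$$\sum_{i\ge2}q^{i-1}\beta(\{i\})\quad\mbox{and}\quad\sum_{i\ge2}q^{i-1}\beta(\{1,i\}).$$
If $\Des w=\{1,i\}$, then sorting the first $i$ letters gives a word with descent set $\{i\}$, and $w$ is determined by this word and $w_1$. Here $w_1\ge2$, and $w_1\ge3$ if $i=2$. Hence
$$\beta(\{1,i\})\le(r-1)\beta(\{i\}),\qquad\beta(\{1,2\})\le(r-2)\beta(\{2\}).$$
Also $\beta(\{2\})>0$, as we see by moving the last two letters of the increasing word to the front. So $F_1\ne(r-1)F_0$.
\end{proof}

\section{Interlacing}

In this section we express our polynomials as even and odd parts, and prove Theorem \ref{thm:main}. For $b\in\BM$, put
$$\epsilon_i=\chi(b_i<0),\qquad d_i=2\chi(b_i>b_{i+1})+\epsilon_i-\epsilon_{i+1}.$$
For $T\subseteq[n-1]$, let $\BM(T)$ be the set of $b\in\BM$ such that $\epsilon_i=\epsilon_{i+1}$ for all $i\in T$. The following lemma adapts the flag descent factorization of Adin, Brenti and Roichman \cite{ABR}; see also \cite{Lin} for multisets.

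\begin{lem}\label{lem:flag}
For $T\subseteq[n-1]$, we have
$$\sum_{b\in\BM(T)}z_0^{\epsilon_1}\prod_{i=1}^{n-1}z_i^{d_i}=(1+z_0)\prod_{i\in[n-1]\setminus T}(1+z_i)\sum_{w\in\SM}\ \prod_{i\in\Des w}z_i^{1+\chi(i\in T)}.$$
\end{lem}

\begin{proof}
Fix the signs $\epsilon_1,\dots,\epsilon_n$, and let $U=\{i:\epsilon_i=\epsilon_{i+1}\}$. Then $d_i=1$ for $i\notin U$, and $d_i=2\chi(b_i>b_{i+1})$ for $i\in U$.

Given $V\subseteq U$, cut $[n]$ into intervals after each position in $[n-1]\setminus(U\setminus V)$. A word $b$ with the given signs satisfies $\Des b\cap U\subseteq V$ exactly when it is weakly increasing on each interval. The sign is constant on each interval, so these words correspond to the ways of distributing $M$ among the intervals. The same distributions count the words $w\in\SM$ with $\Des w\cap U\subseteq V$. By inclusion--exclusion, $\Des b\cap U$ and $\Des w\cap U$ are equidistributed. So the given signs contribute
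$$z_0^{\epsilon_1}\prod_{i\notin U}z_i\sum_{w\in\SM}\ \prod_{i\in U}z_i^{2\chi(w_i>w_{i+1})}.$$
Now sum over $\epsilon_1$ and $U\supseteq T$, and use $z+z^{2e}=(1+z)z^e$ for $e\in\{0,1\}$.
\end{proof}

The next theorem extends two identities of \cite{YZ}. Its proof replaces even signed words by words whose first two letters have the same sign, as Santocanale \cite{Santocanale} did for signed permutations.

\begin{thm}\label{thm:id}
For $n\ge2$, we have
\begin{align}
P_M(z,q)\prod_{i=0}^{n-2}(1+q^iz)&=D_M^+(z^2,q)+\frac{D_M^-(z^2,q)}{q^{n-1}z},\label{eq:half}\\
P_M(z,q)\prod_{i=0}^{n-1}(1+q^iz)&=D_M(z^2,q)+\frac{\widetilde B_M(z^2,q)}{2q^{n-1}z}.\label{eq:DB}
\end{align}
\end{thm}

\begin{proof}
Changing the sign of $a_1$ exchanges the conditions $a_1+a_2<0$ and $a_1>a_2$. It therefore preserves $\des_D a$, as well as $(a_2,\dots,a_n)$. Both $\DM$ and $\BM(\{1\})$ contain exactly one word from each orbit of this involution. So we may compute $D_M^\pm$ by summing over $\BM(\{1\})$. We also obtain
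\begin{equation}\label{eq:Bhalf}
\widetilde B_M(x,q)=2\big(q^{2(n-1)}xD_M^+(x,q)+D_M^-(x,q)\big).
\end{equation}

For $b\in\BM(\{1\})$ we have $\des_D b=\epsilon_1+\des b$, and hence
\begin{align}
\epsilon_1+\sum_{i=1}^{n-1}d_i&=2\des_D b-\epsilon_n,\label{eq:sumd}\\
\sum_{i=1}^{n-1}(i-1)d_i&=\fmaj(b_2,\dots,b_n)-(n-1)\epsilon_n.\notag
\end{align}
Thus \eqref{eq:half} is Lemma \ref{lem:flag} with $T=\{1\}$, $z_0=z$ and $z_i=q^{i-1}z$ for $i\ge1$. Multiplying it by $1+q^{n-1}z$ and using \eqref{eq:Bhalf} gives \eqref{eq:DB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:stab} with $k=-1$, the left sides of \eqref{eq:half} and \eqref{eq:DB} are weakly Hurwitz stable, and Hurwitz stable for $n\ge3$. For these two polynomials $F$, the pair $(F^E,xF^O)$ equals $(D_M^+,D_M^-)$ and $(D_M,\widetilde B_M)$ respectively, up to positive factors. The result follows from Theorem \ref{thm:HB}.
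\end{proof}

\section{Affine type $D$}

This section is devoted to Theorem \ref{thm:affine}(i). From now on $q=1$ and $n\ge4$. Let
$$Q_M(z)=\sum_{w\in\SM}z^{\des w+\chi(w_1>w_2)+\chi(w_{n-1}>w_n)}.$$
The exponent in the definition of $\widetilde D_M(x)$ is unchanged if we change the sign of $a_1$ or of $a_n$. Hence $\widetilde D_M(x)$ is twice the corresponding sum over $\BM(\{1,n-1\})$. On this set the exponent equals $\des_D b+1-\epsilon_n$, and twice the exponent is the even number among $e+1$ and $e+2$, where $e=2\des_D b-\epsilon_n$. By \eqref{eq:sumd} and Lemma \ref{lem:flag}, we have $\sum_b z^e=(1+z)^{n-2}Q_M(z)$. Together with \eqref{eq:DB}, this gives
\begin{equation}\label{eq:DD}
\widetilde D_M=\big(2z(1+z)^{n-1}Q_M\big)^E,\qquad D_M=\big((1+z)^nP_M\big)^E.
\end{equation}

Put $\varphi_{M,j}=A_{M-j}/A_M$. This function lies in $\St$, and $\varphi_{M,j}(1)=m_j/n$. Write $y_j=z\varphi_{M,j}$ and $y_{ji}=z\varphi_{M-j,i}$, where $y_{ji}=0$ if $i\notin M-j$. We use \eqref{eq:P} for $P_M$. For $Q_M$, we apply the identity $z^{2e}=(1+z)z^e-z$, $e\in\{0,1\}$, at both ends of $w$. The result is
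\begin{equation}\label{eq:PQ}
\frac{P_M}{A_M}=1+z-\sum_jy_j,\qquad
\frac{Q_M}{A_M}=(1+z)^2-2(1+z)\sum_jy_j+\sum_{j,i}y_jy_{ji}.
\end{equation}
These expressions do not depend on the order of the multiplicities, so we assume that $m_1\ge m_2\ge\cdots$, with $m_j=0$ for $j>r$. Our aim is to show that, for large $n$,
\begin{equation}\label{eq:goal}
\Re\frac{Q_M(z)}{(1+z)P_M(z)}>0\qquad\mbox{for all }z\in\HH.
\end{equation}

Let $g_M(u)=\prod_j\binom{u+m_j}{m_j}$. By \eqref{eq:mac},
\begin{equation}\label{eq:ratio}
(1-z)\varphi_{M,j}(z)=\frac{\sum_{u\ge0}g_{M-j}(u)z^u}{\sum_{u\ge0}g_M(u)z^u},\qquad \frac{g_{M-j}(u)}{g_M(u)}=\frac{m_j}{u+m_j}.
\end{equation}

\begin{lem}\label{lem:inf}
Let $m=m_1$ and $\theta(u)=\prod_{j\ge2}(1-m_j/u)$. As $z\to\infty$,
\begin{align*}
\varphi_{M,1}(z)&=\theta(m)+\Big(\theta(m)+m-\frac{(m+1)\theta(m)}{\theta(m+1)}\Big)\frac1z+O(z^{-2}),\\
\varphi_{M,j}(z)&=\frac{m_j}{m+1-m_j}\cdot\frac1z+O(z^{-2})\qquad(2\le j\le r).
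\end{align*}
\end{lem}

\begin{proof}
For a polynomial $g$, the rational function $\sum_{u\ge0}g(u)z^u$ has the expansion $-\sum_{u<0}g(u)z^u$ at infinity \cite[Proposition 4.2.3]{Stanley}. The polynomials $g_M$ and $g_{M-j}$, $j\ge2$, vanish at $-1,\dots,-m$, while $g_M(-m-1)\ne0$. So \eqref{eq:ratio} gives the second formula. The product $g_*(u)=\prod_{j\ge2}\binom{u+m_j}{m_j}$ satisfies $g_*(-u)=\theta(u)g_*(-u-1)$. Since $g_M=\binom{u+m}{m}g_*$ and $g_{M-1}=\binom{u+m-1}{m-1}g_*$, we get
$$(1-z)\varphi_{M,1}(z)=-z\,\frac{\theta(m)+mz^{-1}+O(z^{-2})}{1+\frac{m+1}{\theta(m+1)}z^{-1}+O(z^{-2})},$$
which gives the first formula.
\end{proof}

We first treat the multisets in which one letter dominates.

\begin{lem}\label{lem:dom}
There is $\delta_0>0$ such that \eqref{eq:goal} holds whenever $n-m_1\le\delta_0m_1$.
\end{lem}

\begin{proof}
Let $m=m_1$, $N=n-m$ and $\delta=N/m$. If $N=0$, then $P_M=Q_M=1$. If $N=1$, then $P_M=1+(n-2)z+z^2$ and $Q_M=1+(n-3)z+2z^2$. For $z=is$ with $s$ real,
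$$\Re\big(Q_M\,\overline{(1+z)P_M}\big)=1+(n^2-5n+2)s^2+(n+1)s^4>0.$$
The quotient in \eqref{eq:goal} is holomorphic on $\HH$ and vanishes at infinity, so the minimum principle applies.

Let $N\ge2$, let $\delta$ be small, and put $\zeta=\delta z$. In the rest of the proof, all implied constants are absolute and $z\in\HH$ is arbitrary. We have $\theta(m)=1-\delta+O(\delta^2)$. For $u\in\{m-1,m\}$ we also have
$$\frac{\theta(u)}{\theta(u+1)}=\prod_{j\ge2}\Big(1-\frac{m_j}{u(u+1-m_j)}\Big)=1-\frac N{m^2}\big(1+O(\delta)\big).$$
Hence the coefficient of $1/z$ in the first formula of Lemma \ref{lem:inf} is $O(\delta^2)$. By \eqref{eq:pf}, every $\varphi\in\St$ satisfies $|z\varphi(z)-c_0z|\le\sum_{k\ge1}c_k$ on $\HH$, and this bound is the coefficient of $1/z$ at infinity. Applying Lemma \ref{lem:inf} to $M$, $M-1$ and $M-j$ for $j\ge2$, we obtain
\begin{gather*}
y_1=\theta(m)z+O(\delta^2),\qquad y_{11}=\theta(m-1)z+O(\delta^2),\\
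1+z-y_{j1}=O(1+|\zeta|),\qquad\sum_{i\ge2}|y_i|=O(\delta),\qquad\sum_{i\ge2}|y_{ji}|=O(\delta).
\end{gather*}
Since $y_1y_{1j}=y_jy_{j1}$, it follows from \eqref{eq:PQ} that
\begin{align*}
\frac{Q_M}{A_M}&=(1+z-y_1)^2+y_1(y_{11}-y_1)+\sum_{j\ge2}y_j\Big(\sum_{i\ge2}y_{ji}-2(1+z-y_{j1})\Big)\\
&=(1+\zeta)^2-\zeta^2/N+O(\delta)(1+|\zeta|)^2,
\end{align*}
and that $P_M/A_M=1+\zeta+O(\delta)(1+|\zeta|)$. As $|1+\zeta|\ge(1+|\zeta|)/2$, we may divide to get
$$\frac{Q_M}{P_M}=1+\Big(1-\frac1N\Big)\zeta+\frac{\zeta}{N(1+\zeta)}+O(\delta)(1+|\zeta|).$$
Multiply this by $1+\bar z$. The real parts of the three main terms are then at least $1$, $\delta|z|^2/2$ and $0$. The error becomes
$$O(\delta)(1+\delta|z|)(1+|z|)=O(\sqrt\delta)(1+\delta|z|^2).$$
So the real part is positive for small $\delta$, which is \eqref{eq:goal}.
\end{proof}

For the other multisets we pass to a limit. Let $\nu_M$ be the probability measure of $\varphi_M=\sum_j\varphi_{M,j}$. As in \eqref{eq:rho}, put $\rho_M=z\varphi_M/(1+z)=\int\kappa_p\,d\nu_M$, where $\kappa_p(0)=0$ for $p>0$.

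\begin{lem}\label{lem:limit}
Let $M$ run through a sequence of multisets such that $n\to\infty$ and $m_j/n\to\mu_j$ for every $j$, where $\mu_1<1$. Then $\rho_M$ converges uniformly on $\HH$ to a function $\rho$ which depends only on $(\mu_j)$, and $\inf_{\HH}\Re(1-\rho)>0$.
\end{lem}

\begin{proof}
Let $\gamma=1-\sum_j\mu_j$ and $t_0=-1/\mu_1$, with $t_0=-\infty$ if $\mu_1=0$. For $t>t_0$ define
$$Z(t)=e^{-\gamma t}\prod_j(1+\mu_jt)^{-1},\qquad\Phi(t)=\gamma t+\sum_j\frac{\mu_jt}{1+\mu_jt}.$$
Both functions are analytic, and $Z$ decreases from $\infty$ to $0$. Since $m_j/n\le1/j$, we have
$$\frac{g_M(u-1)}{g_M(u)}=\prod_j\Big(1+\frac{m_j}u\Big)^{-1}\to Z(t),\qquad\sum_j\frac{m_j}{u+m_j}\to\Phi(t)$$
whenever $n/u\to t>0$.

Fix $t>0$, let $z=Z(t)$, and give $u\ge0$ the weight $g_M(u)z^u$. The ratio of the weight of $u$ to that of $u-1$ decreases with $u$. For fixed small $\varepsilon>0$ and large $n$, it is bounded below by a constant greater than $1$ when $u\le(1-\varepsilon)n/t$, and bounded above by a constant less than $1$ when $u\ge(1+\varepsilon)n/t$. So all but an exponentially small fraction of the weight lies where $|ut/n-1|\le2\varepsilon$. By \eqref{eq:ratio}, $(1-z)\varphi_M(z)$ is the weighted mean of $\sum_jm_j/(u+m_j)$, a quantity between $0$ and $n$. Hence it tends to $\Phi(t)$.

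Let $\nu$ be a weak limit point of the measures $\nu_M$ on $[0,1]$, and define $\varphi$ on $(0,\infty)$ by \eqref{eq:measure}. We have shown that
\begin{equation}\label{eq:limit}
(1-Z(t))\,\varphi(Z(t))=\Phi(t)
\end{equation}
for $t>0$, and by analytic continuation this holds for all $t>t_0$. The Taylor coefficients of $\varphi$ at $1$ determine the moments of $\nu$. So $\nu$ depends only on $(\mu_j)$, and $\nu_M\to\nu$ weakly.

We next examine the endpoints. For $t>0$ we have $0\le\Phi\le\log(1/Z)$, and so $\nu(\{0\})=\lim_{z\to0}z\varphi(z)=0$. Letting $t\to t_0$ in \eqref{eq:limit} gives
\begin{equation}\label{eq:atom}
\nu(\{1\})=e^{-\gamma/\mu_1}\prod_{j\ge2}(1-\mu_j/\mu_1)<1,
\end{equation}
to be read as $0$ if $\mu_1=0$. By Lemma \ref{lem:inf}, $\nu_M(\{1\})=\prod_{j\ge2}(1-m_j/m_1)$, which tends to the same number. Therefore the upper limit of $\nu_M\big([0,\varepsilon]\cup[1-\varepsilon,1)\big)$ tends to $0$ with $\varepsilon$. For $z\in\HH$ we have $|\kappa_p(z)|\le1$, and for $\varepsilon\le p\le1-\varepsilon$ also
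$$\Big|\frac{\partial\kappa_p(z)}{\partial p}\Big|=\frac{|\kappa_p(z)|\,|1-z|}{|p+(1-p)z|}\le\frac1\varepsilon.$$
These bounds and the weak convergence imply that $\rho_M\to\rho=\int\kappa_p\,d\nu$ uniformly on $\HH$.

The measure $\nu$ is not concentrated at $1$, by \eqref{eq:atom}. Nor is it concentrated at a point $p<1$. For then $(1-z)\varphi(z)$ would be bounded as $z\to\infty$, whereas $\Phi(t)\to-\infty$ as $t\to t_0$. As in the proof of Theorem \ref{thm:stab}, it follows that $\rho(z)\in\Delta\setminus\{1\}$ for $z\in\HH$. Also $\rho(\infty)=\nu(\{1\})<1$. By dominated convergence, $\rho$ is continuous on the compact set $\HH\cup\{\infty\}$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}(i)]
Suppose that \eqref{eq:goal} fails along a sequence of multisets with $n\to\infty$. After passing to a subsequence, we may assume that $m_j/n\to\mu_j$ for every $j$. By Lemma \ref{lem:dom}, we have $\mu_1<1$. Removing one letter from each multiset, in any manner, does not change the limits of the sorted proportions. So Lemma \ref{lem:limit} shows that $\rho_M$ and $\rho_{M-j}$ tend to the same function $\rho$, uniformly in $z\in\HH$ and in $j$. By \eqref{eq:measure} and $|\kappa_p|\le1$, we have $|y_j/(1+z)|\le m_j/n$. Hence \eqref{eq:PQ} gives
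$$\frac{Q_M}{(1+z)P_M}=\frac{1-2\rho_M+\sum_j\frac{y_j}{1+z}\,\rho_{M-j}}{1-\rho_M}\longrightarrow1-\rho$$
uniformly on $\HH$. Since $\inf_\HH\Re(1-\rho)>0$, this is a contradiction. Thus \eqref{eq:goal} holds for all $n\ge n_0$, for some $n_0$.

For such $n$, let $\omega$ be the quotient in \eqref{eq:goal}, and let $\lambda\ge0$. The functions $2\omega+\lambda z^{\pm1}$ have positive real part for $\Re z>0$. So the two polynomials $z(1+z)^nP_M\cdot(2\omega+\lambda z^{\pm1})$ are weakly Hurwitz stable. By \eqref{eq:DD} and Theorem \ref{thm:HB}, their even parts $\widetilde D_M+\lambda xD_M$ and $\widetilde D_M+\lambda D_M$ are real-rooted. In particular, so is $\widetilde D_M$.

Put $R=\widetilde D_M/D_M$. Neither $R(x)$ nor $R(x)/x$ takes a value in $(-\infty,0]$ for $\Im x>0$. So the branch of $\arg R$ which vanishes on the positive axis satisfies $\arg x-\pi<\arg R(x)<\pi$. Let $x$ tend to a negative number $x_0$ which is not a zero of $D_M\widetilde D_M$. Then $\frac1\pi\arg R(x)$ tends to the number of zeros of $\widetilde D_M$ exceeding $x_0$, minus the corresponding number for $D_M$. This difference is therefore $0$ or $1$, which means that $D_M\preceq\widetilde D_M$.
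\end{proof}

\section{Counterexamples}

It remains to prove the two negative results.

\begin{proof}[Proof of Theorem \ref{thm:affine}(ii)]
Listing the six and the ten words of $\SM$, we find that $Q_M$ equals $1+2z+2z^2+z^4$ and $1+4z+2z^2+2z^3+z^4$, respectively. By \eqref{eq:DD}, the polynomials $\widetilde D_M(x)$ are
$$2x(5+13x+5x^2+x^3)\quad\mbox{and}\quad4x(4+19x+14x^2+3x^3).$$
The squares of the zeros of the first cubic sum to $-1$, and the second cubic has discriminant $-1888$.
\end{proof}

For Theorem \ref{thm:counter} we need a result of Wagner \cite{Wagner}: if $h_1$ and $h_2$ are polynomials such that the numerators of the rational functions $\sum_{u\ge0}h_i(u)x^u$ have only real nonpositive zeros, then the same is true for $h_1h_2$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By \eqref{eq:orbit} with $v=(0^m,1^m)$, the polynomial $W^J(x)$ counts by $\des_D$ the words with $m$ zeros and $m$ letters $\pm1$. For $c\in\{-1,0,1\}$, let $L_c(k,l)$ be the sum of $x^{\des(c,a_1,\dots,a_{k+l})}$ over the words $a$ with $k$ zeros and $l$ letters $\pm1$. Sorting by the first two letters gives
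\begin{align*}
W^J(x)={}&L_1(m-1,m-1)+2L_1(m,m-2)+L_0(m-2,m)\\
&+2xL_0(m-1,m-1)+x^2L_{-1}(m-1,m-1)+2xL_{-1}(m,m-2).
\end{align*}
For $m=2$ this is $1+12x+9x^2+2x^3$. Its critical values are $-3$ and $-4$, so it has only one real zero.

Now let $m\ge4$. Insert $u$ bars into $(c,a_1,\dots,a_{k+l})$ after the letter $c$, with at least one bar in each descent. This amounts to distributing the letters among $u+1$ compartments, the first of which admits no letter smaller than $c$. Hence
$$\frac{L_c(k,l)}{(1-x)^{k+l+1}}=\sum_{u\ge0}\binom{u+k-\chi(c=1)}{k}\binom{2u+l+\chi(c=-1)}{l}x^u.$$
It follows that the coefficient of $x^u$ in $W^J(x)/(1-x)^{2m-1}$ is $h_m(u)C_m(u/m)$, where
$$h_m(u)=\binom{u+m-3}{m-3}\binom{2u+m-4}{m-4}$$
and $C_m$ is a polynomial of degree five. Taking the six terms in order, we see that $C_m$ converges coefficientwise to
\begin{align*}
C(U)={}&U(1+U)(1+2U)^3+2U(1+U)^2(1+2U)^2+(1+U)(1+2U)^4\\
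&+8U^3(1+U)(1+2U)+8U^5+4U^2(1+U)^2(1+2U)\\
={}&(1+5U+8U^2)\big((1+2U)^3+U\big).
\end{align*}

Let $f_m(x)=\sum_{u\ge0}h_m(u)x^u$. The numerator of $\sum_u\binom{2u+l}{l}x^u$ is the even part of $(1+z)^{l+1}$, which has only negative zeros. By Wagner's theorem, the polynomial $(1-x)^{2m-6}f_m(x)$ also has only negative zeros. Put $U_m=xf_m'/(mf_m)$. Then the functions $U_m-\frac{2m-6}{m}\frac{x}{1-x}$ are holomorphic and locally uniformly bounded on $\Omega=\mathbb C\setminus(-\infty,0]$.

The ratio $h_m(u-1)/h_m(u)$ increases with $u$, and if $m/(2u)\to t>0$ it tends to
$$X(t)=(1+2t)^{-1}(1+t)^{-2}.$$
Since $U_m(x)$ is the mean of $u/m$ for the weights $h_m(u)x^u$, the concentration argument in Lemma \ref{lem:limit} shows that $U_m(X(t))\to1/(2t)$ for $t>0$. By Vitali's theorem, $U_m$ converges locally uniformly on $\Omega\setminus\{1\}$ to a function $U$ which is meromorphic on $\Omega$ and satisfies
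\begin{equation}\label{eq:U}
U(X(t))=1/(2t)\qquad(t>0).
\end{equation}
By induction on $k$, we have $(x\frac d{dx})^kf_m/(m^kf_m)\to U^k$. Therefore
\begin{equation}\label{eq:conv}
\frac{W^J(x)}{(1-x)^{2m-1}f_m(x)}\longrightarrow C(U(x))
\end{equation}
locally uniformly on $\Omega\setminus\{1\}$. The limit is positive on $(0,1)$. We show that it has a non-real zero.

If $U=1/(2t)$ and $Y=1+t$, then $(1+2U)^3+U=(2Y^3+(Y-1)^2)/(2t^3)$. The cubic $2Y^3+(Y-1)^2$ has a zero in $(-\frac32,-1)$ and none in $[0,\infty)$, and its zeros sum to $-\frac12$. So it has a zero $Y_1=1+t_1$ with $\Im Y_1>0$ and $\frac14<\Re Y_1<\frac12$. The number
$$1/X(t_1)=2Y_1^3-Y_1^2=-2Y_1^2+2Y_1-1$$
has imaginary part $2(1-2\Re Y_1)\Im Y_1>0$. At $t=t_1$, the angle $\arg(1+2t)+2\arg(1+t)$ lies in $(0,2\pi)$, and hence in $(0,\pi)$. This angle increases along the segment from $0$ to $t_1$, so $X$ maps the segment into $\Omega$. Thus \eqref{eq:U} continues analytically to $t_1$, and $C(U(x))$ vanishes at the non-real point $X(t_1)$. By \eqref{eq:conv} and Hurwitz's theorem on limits of holomorphic functions, $W^J(x)$ has a non-real zero for all large $m$.
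\end{proof}

Theorem \ref{thm:affine} leaves finitely many multisets undecided, and we have not determined the complete list of exceptions.

\begin{prob}
Is $\widetilde D_M(x)$ real-rooted for every multiset of size at least four whose sorted multiplicities are neither $(2,2)$ nor $(3,2)$?
\end{prob}

\end{document}
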